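# A short proof of Gorsky's formula for the motivic measure on the space of functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky proved that the motivic measures on equations and on parametrisations of plane curve germs differ by the factor $\mathbb L^{-\delta}$. We give a direct proof based on one observation. The differential of the map from Puiseux series to Weierstrass polynomials is the transpose of the inclusion of the local ring of the curve into its normalisation. Its determinant therefore has order $\delta$.

## 1. The theorem

Let $\mathcal O=\mathbb C[[x,y]]$. Let $\mathcal L^*$ be the set of nonzero arcs $(x(t),y(t))\in(t\mathbb C[[t]])^2$, and let $\mathcal B=\mathcal L^*/\mathrm{Aut}_{\mathbb C,0}$ be the set of branches. The group $\mathbb C^*$ acts on arcs by rescaling $t$. Consider the maps
$$
\mathbb P\mathcal O\ \xrightarrow{\ Z\ }\ \mathcal C=\bigsqcup_{k\ge0}\mathrm{Sym}^k\mathcal B\ \xleftarrow{\ p\ }\ \mathcal A=\bigsqcup_{k\ge0}\mathrm{Sym}^k(\mathcal L^*/\mathbb C^*).
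$$
Here $Z(f)$ lists the primitive parametrisations of the irreducible factors of $f$, with repetitions, and $p$ is the natural projection.

For $\gamma=(\gamma_1,\dots,\gamma_k)$, let $v(\gamma)$ be the sum of the orders of the $\gamma_i$, and let
$$
\delta(\gamma)=\dim_{\mathbb C}\operatorname{coker}\Big(\mathcal O\to\prod_i\mathbb C[[t_i]],\quad f\mapsto (f\circ\gamma_i)_i\Big)
$$
be the delta invariant. It is finite exactly when $\gamma$ is *reduced*, that is, when its branches are primitive and distinct. We put $\mathbb L^{-\infty}=0$.

**The measures** are those of [CDG, GLM, G]. A *cylinder* $C$ is the full preimage of a constructible set $C_n$ of nonzero $n$-jets, or of unordered tuples of such jets. One sets
$$
\mu(C)=[C_n]\,\mathbb L^{-d_n},\qquad \dim C=\dim C_n-d_n,
$$
where
$$
d_n=\tbinom{n+2}{2}-1\ \text{ on }\mathbb P\mathcal O,\qquad d_n=kn\ \text{ on }\mathrm{Sym}^k\mathcal B,\qquad d_n=2kn\ \text{ on }\mathrm{Sym}^k(\mathcal L^*/\mathbb C^*).
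$$
Finite unions over different $k$ also count as cylinders.

As in [DL2, Appendix], a set is *measurable* if, for every $e$, it agrees with a cylinder $C^e$ outside countably many cylinders of dimension $\le -e$. Its measure is $\lim\mu(C^e)$, taken in the dimensional completion of $K_0(\mathrm{Var}_{\mathbb C})[\mathbb L^{-1}]$. A countable disjoint union of measurable sets whose measures tend to $0$ is measurable, and its measure is the sum of their measures.

Only jets enter these definitions. To work with convergent functions, intersect every set of functions below with $\mathbb P\,\mathbb C\{x,y\}$.

**Theorem (Gorsky).** *For every measurable $M\subset\mathcal C$, the set $Z^{-1}M$ is measurable and*
$$
\mu(Z^{-1}M)=\int_M\mathbb L^{-\delta-v}\,d\mu=\int_{p^{-1}M}\mathbb L^{-\delta}\,d\mu. \tag{1}
$$

The first equality is the main formula of [G]. Theorem 1 of [G] writes its exponent differently, and §5 checks that the two expressions agree. Applying (1) to the level sets of a function $a$ on $\mathcal C$ with countably many values and measurable level sets gives Theorem 2 of [G]:
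$$
\int_{\mathbb P\mathcal O}(a\circ Z)\,d\mu=\int_{\mathcal A}(a\circ p)\,\mathbb L^{-\delta}\,d\mu,
$$
whenever the sums over these level sets converge.

### Previous work and what is new

The only earlier proof I know is Gorsky's [G]. It has five steps.

1. Approximate zeros of $f$ are lifted by Newton iteration, with a loss of precision governed by a polar invariant $P$.
2. The codimension of an evaluation map is expressed through the Milnor number, using results of Kodaira.
3. The fibres of a map between jet spaces are computed, giving the exponent $\delta-k-P$.
4. The invariant $P$ is computed by an induction on blow-ups and a second induction on the number of branches.
5. The comparison of arcs and branches from [GLM] is invoked for symmetric powers.

What is new here is the proof. The exponent $\delta$ comes straight from its definition, through the identity (4) below. The proof of (1) uses no polar invariants, Milnor numbers, blow-ups or induction on the curve. It quotes no lemma of [G] and no motivic change of variables theorem. Its tools are Weierstrass preparation and division, Puiseux's theorem, Newton's identities, Hilbert's Theorem 90 and basic facts on constructible sets. It also covers two points left implicit in [G]: the passage from fibres to classes in the Grothendieck ring, and the passage from cylinders to measurable sets.

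The underlying idea has a history. Comparing measures on field elements and on their characteristic polynomials is Serre's method for his mass formula [S2]. See [C] for a version involving the index of an order, and [Y] for motivic mass formulas. Goresky, Kottwitz and MacPherson [GKM] study the corresponding map for any reductive group, and Lemma 1 is a renormalised form of the $GL_m$ case of their analysis. Using Hensel's lemma to obtain affine fibres follows [DL1, Lemma 3.4]. None of these results is assumed below.

## 2. From Puiseux series to Weierstrass polynomials

Fix $k\ge1$ and positive integers $m_1,\dots,m_k$ with sum $m$. Put
$$
R=\mathbb C[[x]],\qquad S=\prod_i\mathbb C[[t_i]],\qquad V=\prod_i t_i\mathbb C[[t_i]]\subset S,
$$
and make $S$ an $R$-algebra by $x=(t_i^{m_i})_i$. Then $S$ is free of rank $m$, with basis $t_i^a$ for $0\le a<m_i$. Here $t_i^0$ is the identity of the $i$-th factor.

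Let $G$ be the finite group generated by the substitutions $t_i\mapsto\zeta t_i$ with $\zeta^{m_i}=1$ and by the permutations of factors with equal $m_i$. Each $\eta\in V$ defines a curve $\gamma_\eta\in\mathcal C$ with branches $(t^{m_i},\eta_i(t))$. We have $\gamma_{\eta'}=\gamma_\eta$ if and only if $\eta'\in G\eta$.

Let $\mathcal W$ be the set of Weierstrass polynomials $y^m+a_1y^{m-1}+\dots+a_m$ with $a_j\in xR$. Let $\mathcal W_N\cong\mathbb A^{mN}$ be the set of their classes modulo $x^{N+1}$. The characteristic polynomial of multiplication by $\eta$ on $S$ is
$$
W_\eta=\prod_i\ \prod_{\zeta^{m_i}=1}\big(y-\eta_i(\zeta x^{1/m_i})\big)\in\mathcal W .
$$

Division by $W_\eta$ shows that the image of $\mathcal O$ in $S$ is the $R$-span of $1,\eta,\dots,\eta^{m-1}$. Let $\Delta(\eta)\in R$ be the determinant of these $m$ vectors in the basis $t_i^a$. Then
$$
\delta(\gamma_\eta)=\operatorname{ord}_x\Delta(\eta). \tag{2}
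$$

By Vandermonde's formula, $\Delta(\eta)\ne0$ exactly when the $m$ roots of $W_\eta$ are distinct, that is, when $\gamma_\eta$ is reduced. In that case $\eta$ has trivial stabiliser in $G$. Moreover, by Puiseux's theorem, $Z(f)=\gamma_\eta$ if and only if $f$ is a unit times $W_\eta$. Hence, for reduced $\gamma_\eta$,
$$
W_{\eta'}=W_\eta\iff \eta'=g\eta\ \text{ for a unique }g\in G. \tag{3}
$$

**Lemma 1.** *The map $\eta\mapsto W_\eta$ induces morphisms $V/x^NV\to\mathcal W_N$. Suppose that $\delta=\delta(\gamma_\eta)$ is finite and $N>2\delta$. Then there is a linear subspace $\Lambda$ with*
$$
x^NV\subset\Lambda\subset x^{N-\delta}V,\qquad \dim_{\mathbb C}\Lambda/x^NV=\delta,
$$
*such that $\eta+\Lambda$ maps bijectively onto $\{W\in\mathcal W: W\equiv W_\eta \bmod x^{N+1}\}$. The full preimage of this set is the disjoint union $\bigsqcup_{g\in G}g(\eta+\Lambda)$.*

*Proof.* Let $\sigma_j$ be the $j$-th power sum of the roots of $W$. By Newton's identities, the coordinates $\sigma_j/(jx)$, $1\le j\le m$, identify $\mathcal W$ with $R^m$ and the variety $\mathcal W_N$ with $(R/x^N)^m$. In these coordinates our map is
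$$
\Phi(\eta)=\Big(\frac{\operatorname{Tr}\eta^j}{jx}\Big)_{j=1}^m,\qquad \operatorname{Tr}=\operatorname{Tr}_{S/R}.
$$

The trace of $t_i^a$ is $m_ix^{a/m_i}$ if $m_i\mid a$, and is $0$ otherwise. So $\operatorname{Tr}V\subset xR$, and $\Phi$ is a polynomial map over $R$. This proves the first assertion.

The same trace formula shows that the basis $t_i^{m_i-a}/m_i$ of $V$ is dual to the basis $t_i^a$ of $S$ under the pairing $\langle s,h\rangle=\operatorname{Tr}(sh)/x$. The differential $D$ of $\Phi$ at $\eta$ is
$$
Dh=\big(\langle1,h\rangle,\langle\eta,h\rangle,\dots,\langle\eta^{m-1},h\rangle\big),\qquad\text{so}\qquad \det D=\Delta(\eta). \tag{4}
$$

By (2), the cokernel of $D$ has dimension $\delta$, and $x^\delta D^{-1}$ has entries in $R$. Thus $\Lambda=x^ND^{-1}R^m$ satisfies the stated inclusions, and $\Lambda/x^NV\cong\operatorname{coker}D$.

Since $2(N-\delta)\ge N+1$, Taylor's formula gives
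$$
\Phi(\eta+x^ND^{-1}w)=\Phi(\eta)+x^N\big(w+xQ(w)\big),\qquad w\in R^m,
$$
where $Q$ is a polynomial map over $R$. The map $w\mapsto w+xQ(w)$ is a bijection of $R^m$, because one can solve for the coefficients of $w$ one power of $x$ at a time. So $\Phi$ maps $\eta+\Lambda$ bijectively onto $\Phi(\eta)+x^NR^m$.

Finally, $N-\delta>\delta$, so $\operatorname{ord}\Delta=\delta$ throughout $\eta+\Lambda$. By (3), each fibre of $\Phi$ over $\Phi(\eta)+x^NR^m$ is therefore a free $G$-orbit. It meets $\eta+\Lambda$ exactly once, which gives the last assertion. ∎

## 3. Cylinders

We first record the standard way to count a family of affine spaces. Recall that over $\mathbb C$ a bijection with constructible graph preserves classes in $K_0(\mathrm{Var}_{\mathbb C})$.

**Lemma 2.** *Let a finite group $G$ act linearly on a finite-dimensional space $E$, and let $X\subset E$ be constructible. Let $X\to Y$ be a surjection with constructible graph. Suppose each fibre is a disjoint union $\bigsqcup_{g\in G}gA$, where $A$ is an affine subspace of dimension $d$. Then $[X/G]=\mathbb L^d[Y]$.*

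*Proof.* By Chevalley's theorem, the affine $d$-planes contained in a fibre form a constructible subset $X'$ of the variety of all affine $d$-planes in $E$. Let $U\to X'$ be the tautological bundle. The group $G$ acts freely on $X'$, and the maps $X'/G\to Y$ and $U/G\to X/G$ are constructible bijections.

Cut $X'$ into $G$-stable locally closed pieces. Over each piece, $U/G\to X'/G$ is an étale locally trivial $\mathbb A^d$-bundle whose structure group is the affine group. Such a bundle is Zariski locally trivial by Hilbert's Theorem 90 [S1]. ∎

**Lemma 3.** *Let $Y\subset\mathcal W_N$ be constructible. The functions $uW$, where $u$ is a unit and $W\in\mathcal W$ has its class in $Y$, form a cylinder in $\mathbb P\mathcal O$ of measure $[Y]\,\mathbb L^{-m(N+1)}$.*

*Proof.* Scale each such function so that its coefficient of $y^m$ is $1$. Fix a class $W\in Y$ and put $I=(W,x^{N+1})$. By Weierstrass division, $\mathcal O/I$ is free over $R/x^{N+1}$ with basis $1,y,\dots,y^{m-1}$.

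The functions lying over this class are exactly the $f\in I$ whose coefficient of $y^m$ is $1$. One inclusion is clear. For the other, such an $f$ satisfies $f(0,y)=y^m+\cdots$, so $f=uW'$ with a unique $W'\in\mathcal W$. Then $W'-W$ lies in $I$ and has degree less than $m$, so it is divisible by $x^{N+1}$.

The ideal $I$ has colength $m(N+1)$, so it contains $(x,y)^{n+1}$ for $n\ge m(N+1)$. Our functions are thus the full preimage of an affine space of $n$-jets of dimension $d_n-m(N+1)$. The condition $f\in I$ is constructible in the pair consisting of $W$ and the jet of $f$. Now apply Lemma 2 with the trivial group. ∎

**Proposition.** *Let $M\subset\mathrm{Sym}^k\mathcal B$ be a cylinder. Suppose its members have branches of orders $m_1,\dots,m_k$, none tangent to $x=0$, and all have the same finite $\delta$. Then $Z^{-1}M$ and $p^{-1}M$ are cylinders, and*
$$
\mu(Z^{-1}M)=\mathbb L^{-\delta-m}\mu(M),\qquad \mu(p^{-1}M)=\mathbb L^{-m}\mu(M).
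$$

*Proof.* Every member of $M$ has the form $\gamma_\eta$. The set $\widetilde M=\{\eta\in V:\gamma_\eta\in M\}$ is $G$-stable and is defined by a constructible condition on finitely many coefficients. Choose $N>2\delta$ so large that this condition depends only on $\eta\bmod x^{N-\delta}V$.

Let $X\subset V/x^NV$ and $Y\subset\mathcal W_N$ be the images of $\widetilde M$. By Lemma 1, $G$ acts freely on $X$, and $X\to Y$ satisfies the hypothesis of Lemma 2 with $d=\delta$. Hence
$$
[X/G]=\mathbb L^{\delta}[Y]. \tag{5}
$$

*Functions.* By Lemma 1, the polynomials $W_\eta$ with $\eta\in\widetilde M$ are exactly the elements of $\mathcal W$ with class in $Y$. So $Z^{-1}M$ is the cylinder of Lemma 3, and
$$
\mu(Z^{-1}M)=[Y]\,\mathbb L^{-mN-m}. \tag{6}
$$

*Arcs and branches.* Let $n\ge mN$, and consider one arc with $\operatorname{ord}x(t)=m_i\le\operatorname{ord}y(t)$. Use $\mathbb C^*$ to make $x(t)=t^{m_i}+\cdots$. The remaining freedom is $t\mapsto\zeta t$ with $\zeta^{m_i}=1$. We can write uniquely
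$$
x(t)=s(t)^{m_i},\qquad y(t)=\eta_i(s(t)),\qquad s(t)=t+\cdots .
$$

The $n$-jet of $x(t)$ determines the $n$-jet of $s(t)^j$ for every $j\ge m_i$. So $(x,y)\mapsto(x,\eta_i)$ is a triangular change of coordinates on the $n$-jets of such arcs, and it commutes with $t\mapsto\zeta t$. Reparametrisations $t\mapsto t+\cdots$ fix $\eta_i$ and act transitively on the series $x(t)=t^{m_i}+\cdots$.

The sets of $n$-jets of $M$ and of the cylinder $p^{-1}M$ are therefore
$$
(X\times\mathbb A^{kn-mN})/G\qquad\text{and}\qquad(X\times\mathbb A^{kn-mN}\times\mathbb A^{kn-m})/G .
$$
Here $\mathbb A^{kn-mN}$ holds the coefficients of the $\eta_i$ not recorded in $X$, and $\mathbb A^{kn-m}$ holds the free coefficients of the $k$ series $x(t)$. Since $G$ acts freely on $X$, Lemma 2 applies to the projections of both products to $X/G$. It gives
$$
\mu(M)=[X/G]\,\mathbb L^{-mN},\qquad \mu(p^{-1}M)=[X/G]\,\mathbb L^{-mN-m}. \tag{7}
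$$
Comparing (5), (6) and (7) proves the proposition. ∎

## 4. Proof of the theorem

The empty curve ($k=0$) corresponds to the units of $\mathcal O$. If it lies in $M$, it contributes $1$ to each expression in (1). We now consider $k\ge1$.

**Non-reduced curves contribute nothing.** Both integrands vanish on them, so we need only show that the functions with a repeated factor form a null set.

Let $f$ be such a function, of order $m$. In one of the coordinate systems $(x+cy,y)$, $c\in\{0,\dots,m\}$, it is a unit times $A^2B\in\mathcal W$. Here $A,B$ are Weierstrass polynomials with $\deg A\ge1$, so $\deg A+\deg B\le m-1$. These products form a constructible subset of $\mathcal W_N$ of dimension at most $(m-1)N$. By Lemma 3, the corresponding cylinder has dimension at most $-N-m$. There are countably many pairs $(m,c)$ and $N$ is arbitrary, so the set is null.

**Reduced curves.** For a reduced curve with $k$ branches, let $c\in\{0,\dots,k\}$ be least such that no branch is tangent to $x+cy=0$. Partition the reduced curves into strata $T$ according to $c$, $\delta$ and the unordered list of branch orders.

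Each stratum is a cylinder. Indeed, orders and tangents are read from a finite jet. By (2), the condition that $\delta$ has a given value is a constructible condition on a finite jet of $\eta$. As we saw in §3, that jet is determined, up to $G$, by the jet of the curve.

Linear changes of coordinates preserve the three measures and commute with $Z$ and $p$. So the Proposition applies to every cylinder contained in $T$, with $m=v$. Thus $Z^{-1}$ and $p^{-1}$ multiply the measures of these cylinders by $\mathbb L^{-\delta-v}$ and $\mathbb L^{-v}$, and accordingly lower their dimensions by $\delta+v$ and $v$.

Intersect with $T$ all the cylinders in the definition of measurability of $M$, and pull them back. This shows that $Z^{-1}(M\cap T)$ and $p^{-1}(M\cap T)$ are measurable, and that
$$
\mu\big(Z^{-1}(M\cap T)\big)=\mathbb L^{-\delta-v}\,\mu(M\cap T)=\mathbb L^{-\delta}\,\mu\big(p^{-1}(M\cap T)\big).
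$$

By (7), $\dim T\le0$. Only finitely many strata have a given value of $\delta+v$. So these terms tend to $0$, and summing over $T$ gives (1). ∎

## 5. The exponent in Gorsky's notation

The proof of (1) is complete. Theorem 1 of [G] writes the exponent as $\delta-k-P$ and introduces $\delta$ as $(\mu_f+k-1)/2$. Here $f$ is an equation of a reduced curve with $k\ge1$ branches, $\mu_f=\dim\mathcal O/(f_x,f_y)$, and
$$
P=\sum_i\min\{\operatorname{ord}f_x(\gamma_i),\ \operatorname{ord}f_y(\gamma_i)\}.
$$
The translation consists of two classical identities, due to Milnor and Teissier (see [P] for an elementary account). For completeness we include their proofs.

Choose linear coordinates in which no branch is tangent to $x=0$, and write $f=uW_\eta$. Differentiating $f(t^{m_i},\eta_i(t))=0$ shows that each minimum is attained by $f_y$. So $P$ is the intersection number of $f$ and $f_y$, which is the order of the discriminant of $W_\eta$.

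This discriminant is $\det(\operatorname{Tr}\eta^{a+b})_{0\le a,b<m}$. It equals $\Delta(\eta)^2$ times the discriminant of the basis $t_i^a$, which has order $\sum(m_i-1)=v-k$. Hence
$$
P=2\delta+v-k,\qquad\text{that is,}\qquad \delta-k-P=-\delta-v.
$$

On each branch $\beta$ of $f_y=0$, the chain rule gives $\operatorname{ord}f(\beta)=\operatorname{ord}f_x(\beta)+\operatorname{ord}x(\beta)$. Summing over these branches with multiplicities gives $P=\mu_f+v-1$. Therefore $\delta=(\mu_f+k-1)/2$, and the first equality of (1) is exactly Theorem 1 of [G].

## References

[C] X. Caruso, *Where are the zeroes of a random $p$-adic polynomial?*, Forum Math. Sigma 10 (2022), e55.

[CDG] A. Campillo, F. Delgado, S. M. Gusein-Zade, *Multi-index filtrations and motivic Poincaré series*, arXiv:math/0406240.

[DL1] J. Denef, F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration*, Invent. Math. 135 (1999), 201–232.

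[DL2] J. Denef, F. Loeser, *Motivic integration, quotient singularities and the McKay correspondence*, Compositio Math. 131 (2002), 267–290.

[G] E. Gorsky, *On the motivic measure on the space of functions*, Rev. Mat. Complut. 20 (2007), 507–521; arXiv:math/0701374. Numbering follows the arXiv text.

[GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Codimensions of root valuation strata*, Pure Appl. Math. Q. 5 (2009), 1253–1310; arXiv:math/0601197.

[GLM] S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *Integration over spaces of non-parametrized arcs and motivic versions of the monodromy zeta function*, Proc. Steklov Inst. Math. 252 (2006), 63–73.

[P] A. Płoski, *The Milnor number of a plane algebroid curve*, Materiały XVI Konferencji Szkoleniowej z Analizy i Geometrii Zespolonej, Łódź, 1995.

[S1] J.-P. Serre, *Espaces fibrés algébriques*, Séminaire C. Chevalley, Anneaux de Chow et applications, 1958.

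[S2] J.-P. Serre, *Une « formule de masse » pour les extensions totalement ramifiées de degré donné d'un corps local*, C. R. Acad. Sci. Paris Sér. A 286 (1978), 1031–1036.

[Y] T. Yasuda, *Motivic versions of mass formulas by Krasner, Serre and Bhargava*, arXiv:2408.13481.
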